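\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rem}[1]{\medskip\noindent\textbf{Remark #1}\ }
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1}\ }
\newcommand{\eop}{\hfill$\Box$}

\title{\bf Efficient estimation of the extreme value index\\ using related variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}.
The extreme value index $\gamma$ of a variable observed $n$ times can be estimated more precisely when tail dependent related variables are observed $n+m$ times. We determine the largest possible gain and construct an estimator that achieves it. The asymptotic variance of the Hill estimator ($\gamma>0$), or of the maximum likelihood estimator ($\gamma>-1/2$), is multiplied by at most
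$\kappa=\exp(-\sum_{j\ge1}\alpha^jr_j/j)$,
where $\alpha=\lim m/(n+m)$ and the $r_j$ are iterated tail dependence coefficients. The asymptotic bias does not increase. The marginals of the related variables are arbitrary, and the tail copula is only assumed to exist. For $\alpha<1$, a local asymptotic minimax theorem shows that in this model $\kappa$ is best possible, for every tail copula and any number of related variables.

\bigskip
\noindent Keywords: Efficiency bound, Hill estimator, Semi-supervised inference, Tail dependence, Wiener--Hopf factorization

\section{Introduction}

The extreme value index $\gamma$ governs the right tail of a distribution, and extrapolation to high quantiles or small exceedance probabilities rests on an estimate of it; our general reference is \cite{dHF}. Given the $k$ largest of $n$ observations, one uses the \cite{Hill} estimator when $\gamma$ is known to be positive, and maximum likelihood when $\gamma>-1/2$. The asymptotic variances are $\gamma^2/k$ and $(1+\gamma)^2/k$, with $k$ small compared to $n$.

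Suppose that each observation comes with one or more related variables, and that these have been recorded on $m$ further occasions. Write $\alpha=\lim m/(n+m)$. \cite{AE} introduced this setting and corrected the Hill estimator by a difference of two Hill estimators of a heavy-tailed related variable. For one related variable with tail copula $R$, this multiplies the asymptotic variance by $1-\alpha R^2(1,1)$ at best. \cite{AEZ} corrected the maximum likelihood estimator, using only the ranks of the related variables. \cite{BMB} applied control variates to the numerator and the denominator of the Hill estimator. In all three papers the correction comes from a finite-dimensional family and is applied to the estimator at a single threshold. As far as we know, it has remained open how much can be gained.

We answer this question. Two ingredients are needed. The first is to estimate the best correction nonparametrically. It is the conditional expectation of the influence function given the related variables, as is familiar from missing data and semi-supervised problems \citep{RRZ,ZBC}. The second is to average the estimator over thresholds. Averages of Hill estimators are the kernel estimators of \cite{CDM}, and without related variables they cannot reduce the variance. With related variables they can, because the correction removes a different part of the variance from different averages. The best average solves a Wiener--Hopf problem. Its weights are the distribution of the minimum of a killed multiplicative random walk, and the identity of \cite{Spitzer} gives the resulting variance in closed form. The weights are positive, which controls the bias. They also obey a universal bound, which allows us to estimate them without smoothness or rate conditions on the dependence.

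Section 2 presents the estimator and its asymptotic behavior for a heavy tail and one related variable. Section 3 treats any number of related variables and $\gamma>-1/2$, and contains the lower bound. Section 4 gives numerical values of the gain. All proofs are in Section 5; the theorem of Section 2 is a special case of the results of Section 3.

\section{Main results: the bivariate case}

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be a random sample from a distribution with marginals $F_0$ and $F_1$. Let $Y_{n+1},\ldots,Y_N$, with $N=n+m$, be an independent random sample from $F_1$. Ties are broken at random, and $F_0(X_i)$, $F_1(Y_i)$ denote the corresponding randomized probability transforms, which are uniformly distributed. We assume that the tail copula
\begin{equation}\label{R}
R(x,y)=\lim_{t\downarrow0}t^{-1}P\big(1-F_0(X_1)\le tx,\ 1-F_1(Y_1)\le ty\big),\qquad x,y>0,
\end{equation}
exists. Nothing is assumed about $F_1$. For $U=F_0^{-1}(1-1/\cdot)$ we assume that, for some $\gamma>0$, $\rho\le0$ and a function $A$ of constant sign tending to $0$,
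\begin{equation}\label{soa}
\lim_{t\to\infty}\frac{U(tx)/U(t)-x^\gamma}{A(t)}=x^\gamma\frac{x^\rho-1}{\rho},\quad x>0,\qquad \sqrt k\,A(n/k)\to\lambda\in\mathbb R .
\end{equation}
An exact Pareto tail is included, with $\lambda=0$. Besides $k$ we use an integer $L$, for instance $L=\lceil\log k\rceil$, and require that as $n\to\infty$
\begin{equation}\label{k}
k\to\infty,\quad \frac kn\to0,\quad \alpha_n:=\frac mN\to\alpha\in[0,1],\quad L\to\infty,\quad \frac{\log L}{\log k}\to0 .
\end{equation}

Let $X_{1,n}\le\cdots\le X_{n,n}$ be the order statistics and $Q_n(x)=X_{n-[kx],n}$. Put
\begin{equation}\label{hill}
\hat\gamma(s)=\int_0^1\log\frac{Q_n(st)}{Q_n(s)}\,dt,\qquad 0<s\le1 .
\end{equation}
For integer $ks$ this is the Hill estimator based on $ks$ upper order statistics. Its influence function is $D_s\psi$, where
\[
\psi(u)=\gamma(-\log u-1)1_{(0,1]}(u),\qquad D_sf(u)=s^{-1}f(u/s).
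\]
Let $\hat\psi$ be $\psi$ with $\gamma$ replaced by $\hat\gamma(1)$. Let $\W$ be the set of probability measures $W$ on $(0,1]$ with $W((0,s])\le s$ for all $s$, and let $\W_L$ consist of those concentrated on $\{1/L,2/L,\ldots,1\}$. Write $f_W=\int D_sf\,W(ds)$.

Count ranks from the top, so that the largest observation has rank 1. Let $\hat u_i$ be $1/k$ times the rank of $X_i$ among $X_1,\ldots,X_n$. Let $\hat v_i$ be $n/(kN)$ times the rank of $Y_i$ among $Y_1,\ldots,Y_N$. The intervals $c=((l-1)/L,l/L]$, $l=1,\ldots,L^2$, are called cells. Let $n_c$ and $N_c$ be the numbers of $i\le n$ and of $i\le N$ with $\hat v_i\in c$. With $\eta=L^{-3}$ define
\begin{equation}\label{crit}
\hat S_c(W)=\frac1k\sum_{i=1}^n\hat\psi_W(\hat u_i)1_{\{\hat v_i\in c\}},\qquad
\hat V(W)=\int_0^1\hat\psi_W^2(u)\,du-\alpha_n\sum_c\frac{\hat S_c(W)^2}{n_c/k+\eta}.
\end{equation}
Let $\hat W$ minimize the quadratic function $\hat V$ over the polytope $\W_L$. Our estimator is
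\begin{equation}\label{est}
\hat\gamma^*=\int\hat\gamma(s)\,\hat W(ds)+\frac1k\sum_c\frac{\hat S_c(\hat W)}{n_c/k+\eta}\Big(\frac nNN_c-n_c\Big).
\end{equation}
The second term is a post-stratification. It compensates for cells that are under- or overrepresented among the first $n$ observations.

To describe the gain, consider the contraction $Tf(y)=\int f(x)\,d_x\partial_2R(x,y)$ of $L^2(0,\infty)$, where $\partial_2R=\partial R/\partial y$. Put $K=T^*T$ and
\begin{equation}\label{kappa}
r_j=\ip{1_{(0,1]}}{K^j1_{(0,1]}},\qquad \kappa=\exp\Big(-\sum_{j=1}^\infty\frac{\alpha^jr_j}{j}\Big).
\end{equation}
The $r_j$ are the values at $(1,1)$ of iterated Markov products of $R$ and its transpose, in the sense of \cite{SS}. Throughout, $Z$ is standard normal. For bounded $\sigma_n$ we say that $Z_n$ is $AN(0,\sigma_n^2)$ if $Eh(Z_n)-Eh(\sigma_nZ)\to0$ for all bounded continuous $h$.

\begin{theo}\label{t1}
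Assume (\ref{R})--(\ref{k}). There are constants $\sigma_n^2$ with $\limsup\sigma_n^2\le\kappa\gamma^2$ such that
\[
\sqrt k(\hat\gamma^*-\gamma)=\frac{\lambda}{1-\rho}\int s^{-\rho}\,\hat W(ds)+Z_n,\qquad Z_n\text{ is }AN(0,\sigma_n^2).
\]
Moreover, $\hat V(\hat W)-\sigma_n^2\to0$ in probability.
\end{theo}

\rem{1} By Proposition \ref{p2} below and the Cauchy--Schwarz inequality,
\[
\kappa\le1-\alpha r_1=1-\alpha\int_0^\infty\big(\partial_2R(1,y)\big)^2dy\le1-\alpha R^2(1,1).
\]
For $\alpha>0$ the last inequality is strict unless $R(x,y)$ is a multiple of $\min(x,y)$. Theorem 2.1 of \cite{AE} has $0<\alpha<1$, a tuning parameter $\beta\in(1-\alpha,1]$, and relative variance reduction
\[
\frac{\big(R(1,1)-(1-\alpha)R(1,\beta)/\beta\big)^2}{(1-\alpha)/\beta+2\alpha-1}.
\]
Since $\beta R(1,1)\le R(1,\beta)\le R(1,1)$, the numerator is at most $\alpha^2R^2(1,1)$. The denominator is at least $\alpha$. So, apart from the exceptional $R$ just mentioned, Theorem \ref{t1} gives a strictly smaller variance for every $\beta$, under weaker assumptions.

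\rem{2} As $s^{-\rho}\le1$, the bias term lies between $0$ and the bias $\lambda/(1-\rho)$ of the Hill estimator with the same $k$. The gain carries over to the usual estimator $\hat x_p=X_{n-k,n}(k/(np))^{\hat\gamma^*}$ of $x_p=U(1/p)$. If $\rho<0$, $np=o(k)$ and $\log(np)=o(\sqrt k)$, then
$\sqrt k(\hat x_p/x_p-1)/\log(k/(np))=\sqrt k(\hat\gamma^*-\gamma)+o_p(1)$;
see the proof of Theorem 4.3.8 in \cite{dHF}.

\section{Main results: the multivariate case}

Now let $Y_i=(Y_{i1},\ldots,Y_{id})$ have marginals $F_1,\ldots,F_d$, with $d\ge1$. Put
\[
u_i=\frac nk\big(1-F_0(X_i)\big),\qquad v_{ij}=\frac nk\big(1-F_j(Y_{ij})\big),\qquad v_i=(v_{i1},\ldots,v_{id}),
\]
and let $\Lambda_n$ be $n/k$ times the law of $(u_1,v_1)$. We assume that
\begin{equation}\label{Lam}
\lim_{t\downarrow0}t^{-1}P\big(1-F_0(X_1)\le tx_0,\ 1-F_j(Y_{1j})\le tx_j,\ j=1,\ldots,d\big)\quad\text{exists}
\end{equation}
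for all $x\in(0,\infty]^{1+d}$ with a finite coordinate. Then $\Lambda_n$ converges vaguely on $[0,\infty]^{1+d}\setminus\{(\infty,\ldots,\infty)\}$ to a measure $\Lambda$. This measure is homogeneous of order 1 and has Lebesgue marginals on $(0,\infty)$.

We identify $L^2(0,\infty)$ with the functions of $u$ in $L^2(\Lambda)$, and write $\|\cdot\|$ for all $L^2$-norms. For such a function $f$, let $Tf$ be its orthogonal projection on the functions of $v$. Put $K=T^*T$ and define $r_j$ and $\kappa$ by (\ref{kappa}). For $d=1$ this agrees with Section 2.

We start from any family of estimators $\hat\gamma(s)$, $0<s\le1$, with the following property. For a signed measure $\nu$ on $(0,1]$ write $\|\nu\|_*=\int x^{1/2}|\nu|(dx)$.

\medskip\noindent{\bf Condition H.} {\it There are $b\in\mathbb R$, $\rho\le0$ and a signed measure $\nu$ with $\|\nu\|_*<\infty$ and $\int x\,\nu(dx)=0$ such that, with $\psi(u)=\int1_{\{u\le x\}}\nu(dx)$,
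\[
\sup_{1/L\le s\le1}s^{3/4}\Big|\sqrt k(\hat\gamma(s)-\gamma)-\frac1{\sqrt k}\sum_{i=1}^nD_s\psi(u_i)-bs^{-\rho}\Big|\xrightarrow{P}0 .
\]
There is also an estimator $\hat\nu$ with $\|\hat\nu-\nu\|_*=O_p(k^{-1/2})$.}

\medskip
Then $\int\psi=0$ and $\sigma:=\|\psi\|\le\|\nu\|_*$, so $\hat\gamma(1)$ has asymptotic bias $b$ and asymptotic variance $\sigma^2$. We put $\hat\psi(u)=\int1_{\{u\le x\}}\hat\nu(dx)$.

Besides the Hill estimator, we use a one-step version of the maximum likelihood estimator. Let
\[
z_\gamma(t)=(t^{-\gamma}-1)/\gamma,\qquad J_\gamma(t)=(1+\gamma)^2t^{2\gamma}(z_\gamma(t)-2),
\]
with $z_0(t)=-\log t$; the weight function $J_\gamma$ is that of \cite{DFH}. Define
\[
\tilde\gamma=\log_2\frac{Q_n(1/4)-Q_n(1/2)}{Q_n(1/2)-Q_n(1)},\qquad \tilde a=\frac{Q_n(1/2)-Q_n(1)}{z_{\tilde\gamma}(1/2)},
\]
and, if $\tilde\gamma>-1/2$ (the definition is arbitrary otherwise),
\begin{equation}\label{one}
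\hat\gamma(s)=\tilde\gamma+\frac{s^{\tilde\gamma}}{\tilde a}\int_0^1J_{\tilde\gamma}(t)\big(Q_n(st)-Q_n(s)\big)dt .
\end{equation}
Here we use the general second order condition: for some $\gamma>-1/2$, $\rho\le0$, $a>0$ and $A\to0$ of constant sign,
\begin{equation}\label{sob}
\lim_{t\to\infty}\frac{(U(t/x)-U(t))/a(t)-z_\gamma(x)}{A(t)}=\Psi(x),\quad x>0,\qquad\sqrt k\,A(n/k)\to\lambda .
\end{equation}
The limit is $\Psi(x)=z_{\gamma+\rho}(x)$ if $\rho<0$, $-x^{-\gamma}(\log x)/\gamma$ if $\rho=0\ne\gamma$, and $\log^2x$ if $\rho=\gamma=0$. An exact generalized Pareto tail is included, with $\lambda=0$.

\begin{prop}\label{p1}
Assume (\ref{k}). Condition H holds in the following two cases.

(a) Condition (\ref{soa}) holds and $\hat\gamma(s)$ is given by (\ref{hill}). Here $\nu(dx)=\gamma(x^{-1}dx-\delta_1(dx))$, $b=\lambda/(1-\rho)$ and $\sigma^2=\gamma^2$.

(b) Condition (\ref{sob}) holds and $\hat\gamma(s)$ is given by (\ref{one}). Here $\nu(dx)=x^{-\gamma-1}J_\gamma(x)dx+(1+\gamma)\delta_1(dx)$, $b=\lambda\int_0^1J_\gamma\Psi$ and $\sigma^2=(1+\gamma)^2$, as for the maximum likelihood estimator.

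One obtains $\hat\nu$ by replacing $\gamma$ with $\hat\gamma(1)$ in case (a) and with $\tilde\gamma$ in case (b).
\end{prop}

We shall see that an estimator with influence function $f$ has, after the best correction, asymptotic variance
\[
V(f)=\|f\|^2-\alpha\|Tf\|^2 .
\]

\begin{prop}\label{p2}
(i) If $\alpha<1$, there is a $W^*\in\W$, depending only on $\Lambda$ and $\alpha$, such that $V(f_{W^*})=\kappa\|f\|^2$ for all $f\in L^2(0,\infty)$.

(ii) We have $1-\alpha\le\kappa\le1-\alpha r_1$. For $\alpha>0$ the last inequality is strict unless $K$ is a multiple of the identity.

(iii) In cases (a) and (b), $V(\psi)=(1-\alpha r_1)\sigma^2$. If $\alpha<1$, then $V(\psi_W)=\kappa\sigma^2+V(\psi_W-\psi_{W^*})$ for all $W\in\W$.
\end{prop}

Define $\hat v_i$ coordinatewise as in Section 2. The cells are now the products of $d$ intervals, each of the form $((l-1)/L,l/L]$ with $l\le L^2$ or equal to $(L,\infty]$; the product $(L,\infty]^d$ is left out. With $\eta=L^{-2d-1}$, define $\hat V$, $\hat W$ and $\hat\gamma^*$ by (\ref{crit}) and (\ref{est}).

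\begin{theo}\label{t2}
Assume (\ref{k}), (\ref{Lam}) and Condition H. There are constants $\sigma_n^2$ with $\limsup\sigma_n^2\le\kappa\sigma^2$ such that
\[
\sqrt k(\hat\gamma^*-\gamma)=b\int s^{-\rho}\,\hat W(ds)+Z_n,\qquad Z_n\text{ is }AN(0,\sigma_n^2).
\]
Moreover, $\hat V(\hat W)-\sigma_n^2\to0$ in probability.
\end{theo}

The theorem gives an inequality because $\Lambda_n$ may contain useful fine structure that is lost in the vague limit. To exclude this, let $T_nf=E(f(u_1)\mid v_1)$ and $K_nf=E(T_nf\mid u_1)$, and consider the condition
\begin{equation}\label{S}
K_nf\to Kf\ \text{ in }L^2(0,1),\qquad\text{for every }f\in L^2(0,1).
\end{equation}

\begin{prop}\label{p3}
For every $\Lambda$ there is a copula that satisfies (\ref{Lam}) with this limit and satisfies (\ref{S}). Also, (\ref{S}) holds whenever $\Lambda$ is concentrated on $(0,\infty)^{1+d}$, the measures $\Lambda_n$ and $\Lambda$ have Lebesgue densities, and these densities converge almost everywhere.
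\end{prop}

\begin{cor}\label{c1}
In cases (a) and (b), assume (\ref{k}) with $\alpha<1$, (\ref{Lam}) and (\ref{S}). Then
\[
\sqrt k(\hat\gamma^*-\gamma)\xrightarrow{d}N\Big(b\int s^{-\rho}\,W^*(ds),\ \kappa\sigma^2\Big).
\]
\end{cor}

We turn to the lower bound. It holds even if the part of the tail of $X$ that is used follows the limiting model exactly. Let $\cP_n$ be the set of all distributions $P$ on $\mathbb R^{1+d}$ whose first marginal satisfies, for all $t\ge n/(k+k^{2/3})$,
\[
U(t)=c_1t^\gamma,\ \ \gamma>0\quad\text{in case (a)},\qquad
U(t)=c_2+c_1z_\gamma(1/t),\ \ \gamma>-\tfrac12\quad\text{in case (b)},
\]
with $c_1>0$. Write $\gamma(P)$ for this index. Fix a distribution $P_0$ with continuous marginals that belongs to $\cP_n$ for large $n$. With $H$ the Hellinger distance, put
\[
\cP_n(M)=\{P\in\cP_n:\ nH^2(P,P_0)\le M,\ k(\gamma(P)-\gamma(P_0))^2\le M\}.
\]

\begin{theo}\label{t3}
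Assume (\ref{k}) with $\alpha<1$. Let $P_0$ satisfy (\ref{Lam}) and (\ref{S}), and let $\kappa$ and $\sigma$ be those of $P_0$. Let $\ell\ge0$ be bounded, continuous, even, and nondecreasing on $[0,\infty)$. In both cases (a) and (b), every sequence of estimators $\check\gamma_n$ based on the two samples satisfies
\[
\sup_M\ \liminf_{n\to\infty}\ \sup_{P\in\cP_n(M)}E_P\,\ell\big(\sqrt k(\check\gamma_n-\gamma(P))\big)\ \ge\ E\,\ell(\sqrt\kappa\,\sigma Z).
\]
Equality holds for $\check\gamma_n=\hat\gamma^*$.
\end{theo}

\rem{3} Put $\pi_i=n/N-1_{\{i\le n\}}$. Adding a correction $k^{-1}\sum_{i=1}^N\pi_ig(v_i)$ to $\hat\gamma(1)$ gives asymptotic variance
$\sigma^2+\alpha(\|g\|^2-2\ip{T\psi}{g})\ge V(\psi)$.
To first order, the corrections of \cite{AE} with $\beta=1$, of \cite{AEZ} and of \cite{BMB} are of this type. By Proposition \ref{p2}, for the Hill and maximum likelihood estimators no choice of $g$ gets below $(1-\alpha r_1)\sigma^2$. For $\alpha>0$ this exceeds $\kappa\sigma^2$ unless $K$ is a multiple of the identity.

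\rem{4} Theorem \ref{t3} concerns the model in which only the tail of $X$ is restricted. It says nothing about submodels with restrictions on $F_1,\ldots,F_d$ or with a rate of convergence in (\ref{Lam}), and we do not claim it for $\alpha=1$. With $\beta<1$, the estimator of \cite{AE} uses the Pareto shape of $F_1,\ldots,F_d$, at the price of an extra bias term. For $d=1$ this does not help, by Remark 1. For $d\ge2$ we do not claim that its variance is always at least $\kappa\gamma^2$. However, its correction is the sum of one as in Remark 3 and a symmetric function of $Y_1,\ldots,Y_N$. Since $\sum\pi_i=0$, the latter is uncorrelated with all corrections as in Remark 3. So there too the first part is best replaced by the second term of (\ref{est}), with $\delta_1$ in place of $\hat W$.

\section{Numerical example}

Let $d=1$ and consider the H\"usler--Reiss tail copula with parameter $\vartheta>0$, for which
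\[
\partial_2R(x,y)=\Phi\Big(\frac{\log(x/y)}{2\vartheta}-\vartheta\Big),\qquad R(1,1)=2\Phi(-\vartheta).
\]
The measure $\mu$ in the proof of Proposition \ref{p2} is then lognormal with parameters $4\vartheta^2$ and $8\vartheta^2$. By (\ref{rj}), $r_j=2\Phi(-\vartheta\sqrt{2j})$. Table \ref{tab} compares the reduction $\alpha R^2(1,1)$ of \cite{AE}, the best reduction $\alpha r_1$ at a single threshold, and the reduction $1-\kappa$.

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}\hline
&\multicolumn{3}{c}{$R(1,1)=0.5$}&\multicolumn{3}{c}{$R(1,1)=0.8$}\\
&$\alpha=0.5$&$\alpha=0.9$&$\alpha=1$&$\alpha=0.5$&$\alpha=0.9$&$\alpha=1$\\\hline
$\alpha R^2(1,1)$&12.5\%&22.5\%&25.0\%&32.0\%&57.6\%&64.0\%\\
$\alpha r_1$&17.0\%&30.6\%&34.0\%&36.0\%&64.8\%&72.0\%\\
$1-\kappa$&17.9\%&34.2\%&38.7\%&37.5\%&72.1\%&83.1\%\\\hline
\end{tabular}
\caption{Asymptotic variance reduction for the H\"usler--Reiss tail copula}\label{tab}
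\end{table}

The advantage of averaging over thresholds is unbounded. For $\alpha=1$ and $\vartheta\downarrow0$ we have $\sum r_j/j=2\log(1/\vartheta)+O(1)$. Hence $\kappa$ is of order $\vartheta^2$, whereas $1-r_1$ and $1-R^2(1,1)$ are of order $\vartheta$. These figures are asymptotic; we do not study the choice of $L$ in finite samples.

\section{Proofs}

\pf{Proposition \ref{p1}}
Let $w_n(x)=k^{-1/2}\sum_{i=1}^n1_{\{u_i\le x\}}-\sqrt k\,x$. If $\int x\,\nu(dx)=0$, then
\[
\frac1{\sqrt k}\sum_{i=1}^nD_s\psi(u_i)=\frac1s\int w_n(sx)\,\nu(dx).
\]
For each $\varepsilon>0$ we have, uniformly in $0<x\le1$, in cases (a) and (b) respectively,
\begin{align}
\sqrt k\Big(\log\frac{Q_n(x)}{U(n/k)}+\gamma\log x\Big)&=\gamma\frac{w_n(x)}x+\lambda z_\rho(x)+o_p(x^{-1/2-\varepsilon}),\label{qa}\\
q_n(x):=\sqrt k\Big(\frac{Q_n(x)-U(n/k)}{a(n/k)}-z_\gamma(x)\Big)&=\frac{w_n(x)}{x^{\gamma+1}}+\lambda\Psi(x)+o_p(x^{-\gamma-1/2-\varepsilon}).\label{qb}
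\end{align}
With Wiener processes in place of $w_n$, these are Theorem 2.4.8 of \cite{dHF} and formula (16) of \cite{DFH}. The present form is obtained as follows. Let $u_{(1)}\le\cdots\le u_{(n)}$ be the ordered $u_i$, so that $Q_n(x)=U(n/(ku_{([kx]+1)}))$. By Vervaat's lemma, $\sqrt k(x-u_{([kx]+1)})-w_n(x)\to0$ uniformly in probability. Together with the local uniformity of the second order condition, this gives the expansions on each $[x_0,1]$. On $(0,x_0]$, every term is $O_p(x_0^{\varepsilon/2})$ times the power of $x$ in the remainder. This follows from the cited results with $\varepsilon/2$ and from $\sup_xx^{-1/2+\varepsilon/2}|w_n(x)|=O_p(1)$; see \cite{CCHM}. Now let $x_0\downarrow0$.

In case (a), insert (\ref{qa}) in (\ref{hill}) and use $\int_0^1(z_\rho(st)-z_\rho(s))dt=s^{-\rho}/(1-\rho)$. The remainder is $o_p(s^{-1/2-\varepsilon})$, which suffices for $\varepsilon\le1/4$. Also $\|\hat\nu-\nu\|_*=3|\hat\gamma(1)-\gamma|$.

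In case (b), integration gives $\int_0^1J_\gamma=-(1+\gamma)$ and, for $g$ near $\gamma$,
\begin{equation}\label{J}
\int_0^1J_gz_\gamma=\frac{(1+g)(\gamma-g)}{(1+g-\gamma)(1+2g-\gamma)}=\gamma-g+O\big((\gamma-g)^2\big).
\end{equation}
In particular $\int x\,\nu(dx)=\gamma\int J_\gamma z_\gamma=0$. By (\ref{qb}), $\tilde\gamma-\gamma$ and $\tilde a/a(n/k)-1$ are $O_p(k^{-1/2})$. Since $z_\gamma(st)-z_\gamma(s)=s^{-\gamma}z_\gamma(t)$,
\[
\hat\gamma(s)=\tilde\gamma+\frac{a(n/k)}{\tilde a}s^{\tilde\gamma-\gamma}\Big[\int_0^1J_{\tilde\gamma}z_\gamma+\frac{s^\gamma}{\sqrt k}\int_0^1J_{\tilde\gamma}(t)\big(q_n(st)-q_n(s)\big)dt\Big].
\]
The factor before the bracket is $1+O_p(k^{-1/2}\log k)$, uniformly in $s\ge1/L$. Moreover, $J_\gamma(t)$ and $\sqrt k(J_{\tilde\gamma}(t)-J_\gamma(t))$ are $O_p(t^{\min(\gamma,2\gamma)-\varepsilon})$. For small $\varepsilon$ this power is integrable against $t^{-\gamma-1/2-\varepsilon}$ and against 1, because $\gamma>-1/2$. Hence, by (\ref{J}) and (\ref{qb}),
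\[
\sqrt k(\hat\gamma(s)-\gamma)=\frac1s\int w_n(sx)\,\nu(dx)+\lambda s^\gamma\int_0^1J_\gamma(t)\big(\Psi(st)-\Psi(s)\big)dt+o_p(s^{-1/2-\varepsilon}).
\]
As a function of $t$, $\Psi(st)-\Psi(s)-s^{-\gamma-\rho}\Psi(t)$ is a multiple of $z_\gamma(t)$. So the middle term equals $bs^{-\rho}$. The same power bounds give $\|\nu\|_*<\infty$ and $\|\hat\nu-\nu\|_*=O_p(k^{-1/2})$. Finally, on $(0,1]$,
\begin{equation}\label{psib}
\psi(u)=1+\gamma-\frac{(1+\gamma)^2}{\gamma}\Big(\log u+(1+2\gamma)\frac{1-u^\gamma}\gamma\Big),
\end{equation}
which is read as $1+2\log u+\frac12\log^2u$ for $\gamma=0$. Its norm is $1+\gamma$. \eop

\pf{Proposition \ref{p2}}
On $\{v\ne(\infty,\ldots,\infty)\}$ put $r=\min_jv_j$, $\xi=u/r$ and $\omega=v/r$. By homogeneity, $\Lambda$ has the form $dr\,\Theta(d\xi,d\omega)$ in these coordinates, with $\Theta$ finite. Adjoin a coordinate $\xi'$ which, given $\omega$, is an independent copy of $\xi$. For $f,g\in L^2(0,\infty)$, extended by $0$ at $\infty$,
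\[
\ip{Tf}{Tg}=\iint f(r\xi)g(r\xi')\,dr\,d\Theta=\iint f(x)g(xy)\,dx\,\mu(dy),
\]
where $\mu(E)=\int\xi^{-1}1_{\{\xi,\xi'<\infty,\ \xi'/\xi\in E\}}d\Theta$. Thus $Kg(x)=\int g(xy)\mu(dy)$. The total mass satisfies $|\mu|\le\int\xi^{-1}d\Theta\le\Lambda(u\le1)=1$. Exchanging $\xi$ and $\xi'$ shows that, for $h\ge0$,
\begin{equation}\label{sym}
\int h(y)\,\mu(dy)=\int y^{-1}h(1/y)\,\mu(dy).
\end{equation}
The multiplicative convolution powers $\mu^{*j}$ inherit this symmetry. Therefore
\begin{equation}\label{rj}
r_j=\int\min(1,1/y)\,\mu^{*j}(dy)=\mu^{*j}(\{1\})+2\mu^{*j}((0,1)).
\end{equation}
On $L^2(0,\infty)$ we have $D_sD_t=D_{st}$, $\|D_s\|=s^{-1/2}$ and $D_s^*=s^{-1}D_{1/s}$. By (\ref{sym}), $\int y^{-1/2}\mu(dy)\le1$ and $K=\int D_y\,\mu(dy)$.

(i) Let $\Pi=\sum_{j\ge1}\alpha^j\mu^{*j}/j$. This finite measure satisfies (\ref{sym}), and $\int D_y\,\Pi(dy)=-\log(I-\alpha K)$. Let $\Pi_-$ be its restriction to $(0,1)$, and $B=\int D_y\,\Pi_-(dy)$. By (\ref{sym}), $B^*=\int_{(1,\infty)}D_y\,\Pi(dy)$. All these operators commute, so we obtain the Wiener--Hopf factorization
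\begin{equation}\label{WH}
I-\alpha K=e^{-\Pi(\{1\})}e^{-B^*}e^{-B}.
\end{equation}
Define the probability measure $W^*=e^{-|\Pi_-|}\sum_{j\ge0}\Pi_-^{*j}/j!$ on $(0,1]$. Then $f_{W^*}=e^{-|\Pi_-|}e^Bf$. By (\ref{WH}) and (\ref{rj}),
\[
V(f_{W^*})=e^{-\Pi(\{1\})}\|e^{-B}f_{W^*}\|^2=e^{-\Pi(\{1\})-2|\Pi_-|}\|f\|^2=\kappa\|f\|^2 .
\]

It remains to show that $W^*\in\W$, and we may assume $\mu\ne0$. Let $\zeta_j$ be the product of the first $j$ terms of an i.i.d.\ sequence with law $\mu/|\mu|$, with $\zeta_0=1$. Let $\tau$ be independent of it, with $P(\tau\ge j)=p^j$ and $p=\alpha|\mu|<1$. The identity of \cite{Spitzer}, applied to $-\log\zeta_j$, states that for $t\ge0$
\[
E\Big(\min_{0\le j\le\tau}\zeta_j\Big)^t=\exp\Big(\sum_{j\ge1}\frac{p^j}jE\big(\min(\zeta_j,1)^t-1\big)\Big)=\exp\int(y^t-1)\,\Pi_-(dy).
\]
The right-hand side is $\int s^t\,W^*(ds)$, so $W^*$ is the law of this minimum. By (\ref{sym}), $pE\zeta_1^{-1}=\alpha|\mu|\le1$. Hence $\zeta_j^{-1}1_{\{j\le\tau\}}$ is a nonnegative supermartingale starting at 1. The maximal inequality gives $W^*((0,s])\le s$.

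(ii) Let $\chi$ be the spectral measure of $K$ at the unit vector $1_{(0,1]}$. It is a probability measure on $[0,1]$ with moments $r_j$. Thus
\[
\log\kappa=\int\log(1-\alpha q)\,\chi(dq),
\]
a formula of Kolmogorov--Szeg\H o type. The bounds follow from $q\le1$ and Jensen's inequality. For $\alpha>0$, equality in the latter forces $K1_{(0,1]}=r_11_{(0,1]}$. Since $K1_{(0,1]}(x)=\mu((0,1/x])$, this gives $\mu((0,1))=0$. By (\ref{sym}), $\mu$ is then concentrated at 1.

(iii) Let $\cS$ be the span of $1$ and $\log u$ in case (a). In case (b) let it be the span of $1$, $\log u$ and $u^\gamma$, with $\log^2u$ in place of $u^\gamma$ if $\gamma=0$. On $(0,1]$, $\psi$ coincides with an element of $\cS$; see (\ref{psib}). Direct integration shows that $\psi$ is orthogonal to 1, and in case (b) also to $z_{-\gamma}$. For $\varphi\in\cS$, the function $\varphi(s\,\cdot)-\varphi$ lies in the span of these functions. Hence
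\begin{equation}\label{inv}
\ip{D_s\psi}{\varphi}=\ip{\psi}{\varphi(s\,\cdot)}=\ip\psi\varphi,\qquad s\le1,\ \varphi\in\cS .
\end{equation}
Taking $\varphi=\psi$ on $(0,1]$ and using $D_y^*=y^{-1}D_{1/y}$, we get $\ip{D_y\psi}\psi=\sigma^2\min(1,1/y)$ for all $y>0$. So $\|T\psi\|^2=r_1\sigma^2$.

Now let $\alpha<1$. For $x<1$, the value $B^*g(x)=\int g(xy)\Pi_-(dy)$ depends only on $g$ on $(0,1)$. Since $\cS$ is finite-dimensional and invariant under dilations, $B^*$ maps the restriction of $\cS$ to $(0,1)$ into itself. By (\ref{WH}), $(I-\alpha K)\psi_{W^*}$ is a multiple of $e^{-B^*}\psi$. Therefore there is a $\varphi^*\in\cS$ with
\begin{equation}\label{phi}
(I-\alpha K)\psi_{W^*}=\varphi^*\ \text{ on }(0,1),\qquad\ip\psi{\varphi^*}=\ip{\psi_{W^*}}{\varphi^*}=\kappa\sigma^2,
\end{equation}
where we used (\ref{inv}) and part (i). By (\ref{inv}), $\psi_W-\psi_{W^*}$ is orthogonal to $\varphi^*$. So the cross term in the expansion of $V(\psi_W)$ around $\psi_{W^*}$ vanishes. \eop

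\pf{Theorem \ref{t2}}
A measure $W$ belongs to $\W$ exactly when its quantile function satisfies $W^{-1}(t)\ge t$. Hence $\int s^{-3/4}W(ds)\le4$ and $\|f_W\|\le2\|f\|$. Also $\psi_W=\int_0^1D_{W^{-1}(t)}\psi\,dt$. By dominated convergence, $W\mapsto\psi_W$ is continuous from the weakly compact set $\W$ to $L^2(0,1)$. So $\{\psi_W:W\in\W\}$ is compact. The number of cells and all powers of $L$ are $k^{o(1)}$, and $\eta$ times the number of cells tends to $0$.

\smallskip\emph{Step 1: a linear statistic.}
For $f\in L^2(0,1)$ with $\int f=0$, put
\[
p_c=\Lambda_n(v\in c)\le1,\qquad S_c(f)=\int f(u)1_{\{v\in c\}}d\Lambda_n,\qquad g_c(f)=\frac{S_c(f)}{p_c+\eta}.
\]
With $\pi_i$ as in Remark 3, define
\[
\Delta_c=\frac1{\sqrt k}\sum_{i=1}^N\pi_i1_{\{v_i\in c\}},\qquad G_n(f)=\frac1{\sqrt k}\sum_{i=1}^nf(u_i)+\sum_cg_c(f)\Delta_c,
\]
and $V_n(f)=\|f\|^2-\alpha_n\sum_cS_c(f)^2/(p_c+\eta)$. Since $\sum\pi_i=0$ and $\sum\pi_i^2=n\alpha_n$, we have $E\Delta_c^2\le1$, $EG_n(f)=0$ and
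\begin{equation}\label{var}
\Var G_n(f)=V_n(f)-\alpha_n\Big\{\eta\sum_cg_c(f)^2+\frac kn\Big(\sum_cg_c(f)p_c\Big)^2\Big\}.
\end{equation}
In particular $0\le\Var G_n(f)\le V_n(f)\le\|f\|^2$.

\smallskip\emph{Step 2: the effect of using ranks.}
Fix a cell $c$ and let $e_i=1_{\{\hat v_i\in c\}}-1_{\{v_i\in c\}}$. For $x\le L$, the sets $\{i:\hat v_{ij}\le x\}$ and $\{i:v_{ij}\le x\}$ are nested. The size of the second is binomial, and the size of the first is the integer part of its mean. So the expected size of their symmetric difference is at most $\sqrt{LkN/n}+1$. A cell has at most $2d$ finite endpoints, whence
\begin{equation}\label{e}
(n/k)E|e_1|\le4d\sqrt{L/k}.
\end{equation}
Let $\hat\Delta_c=k^{-1/2}(nN_c/N-n_c)$, so that $\hat\Delta_c-\Delta_c=k^{-1/2}\sum\pi_ie_i$. The $e_i$ are exchangeable and $\sum\pi_i=0$. Therefore
\begin{equation}\label{De}
E(\hat\Delta_c-\Delta_c)^2=k^{-1}\sum_i\pi_i^2\,\big(Ee_1^2-Ee_1e_2\big)\le8d\sqrt{L/k}.
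\end{equation}

For $x\le1$ let $p_c(x)=\Lambda_n(u\le x,v\in c)$ and $\hat p_c(x)=k^{-1}\sum_{i\le n}1_{\{\hat u_i\le x,\hat v_i\in c\}}$. Use (\ref{e}), the same nesting argument for the $\hat u_i$, and the binomial variance. They show that $E|n_c/k-p_c|$ and $E|\hat p_c(x)-p_c(x)|$ are at most $C\sqrt{L/k}$, with $C$ depending only on $d$. Both $\hat p_c(x)$ and $p_c(x)$ lie in $[0,x]$, so also
\[
E|\hat p_c(x)-p_c(x)|\le C^{1/2}(L/k)^{1/4}x^{1/2}.
\]
Next,
\[
\hat S_c(\delta_s)-S_c(D_s\psi)=\frac1s\int\hat p_c(sx)\,(\hat\nu-\nu)(dx)+\frac1s\int(\hat p_c-p_c)(sx)\,\nu(dx).
\]
The first term is bounded by $\|\hat\nu-\nu\|_*$. The second has expected absolute value at most $C^{1/2}(L/k)^{1/4}s^{-1/2}\|\nu\|_*$. Summing over cells and grid points, and using linearity in $W$, we get
$\max_c\sup_{W\in\W_L}|\hat S_c(W)-S_c(\psi_W)|=O_p(k^{-1/4+o(1)})$.
All denominators are at least $\eta$, and $\|\hat\psi_W-\psi_W\|\le2\|\hat\nu-\nu\|_*$. Hence
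\begin{equation}\label{unif}
\sup_{W\in\W_L}\Big\{|\hat V(W)-V_n(\psi_W)|+\sum_c\Big|\frac{\hat S_c(W)}{n_c/k+\eta}-g_c(\psi_W)\Big|\Big\}=O_p(k^{-1/4+o(1)}).
\end{equation}
Combining (\ref{De}), (\ref{unif}), Condition H and $\int s^{-3/4}\hat W(ds)\le4$ yields
\[
Z_n:=\sqrt k(\hat\gamma^*-\gamma)-b\int s^{-\rho}\,\hat W(ds)=G_n(\psi_{\hat W})+o_p(1).
\]

\smallskip\emph{Step 3: the effect of estimating the weights.}
Let $W_n$ minimize $V_n(\psi_W)$ over $\W_L$, and put $\sigma_n^2=V_n(\psi_{W_n})$. By (\ref{unif}), $\hat V(\hat W)-\sigma_n^2\to0$ in probability. The quadratic form $V_n$ is nonnegative and $\W_L$ is convex, so
\[
V_n(\psi_{\hat W}-\psi_{W_n})\le V_n(\psi_{\hat W})-V_n(\psi_{W_n})=O_p(k^{-1/4+o(1)}).
\]
The span of the $D_{l/L}\psi$, $l\le L$, has dimension at most $L$. Choose a basis $f_l$ of it that is orthogonal for $V_n$, with $V_n(f_l)\in\{0,1\}$. By (\ref{var}), $G_n(f_l)=0$ almost surely if $V_n(f_l)=0$, and $E\sum_lG_n(f_l)^2\le L$. By Cauchy--Schwarz, $G_n(f)^2\le V_n(f)\sum_lG_n(f_l)^2$ for all $f$ in the span simultaneously. Hence $Z_n=G_n(\psi_{W_n})+o_p(1)$.

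\smallskip\emph{Step 4: asymptotic normality.}
If $f$ is bounded, then $|g_c(f)|\le\sup|f|$. So $G_n(f)$ is a sum of independent terms of size $O(k^{-1/2})$, and the term in braces in (\ref{var}) tends to $0$. By Lindeberg's theorem, $G_n(f)$ is $AN(0,V_n(f))$. By compactness, every subsequence of $\psi_{W_n}$ has a further subsequence that converges in $L^2$. Approximate its limit by bounded functions with integral zero, and use $\Var G_n(f)\le V_n(f)\le\|f\|^2$. It follows that $Z_n$ is $AN(0,\sigma_n^2)$.

\smallskip\emph{Step 5: the variance.}
Let $h$ be continuous on $[0,\infty]^d$ and vanish when $\min_jv_j$ is large. Let $h_c$ be its value at some point of $c$. Then
\[
\sum_c\frac{S_c(f)^2}{p_c+\eta}\ge\sum_c\big(2h_cS_c(f)-h_c^2(p_c+\eta)\big)\to2\int fh\,d\Lambda-\int h^2d\Lambda .
\]
Indeed, the step functions converge uniformly to $h$, and $\Lambda_n\to\Lambda$ vaguely. Moreover $f$ can be approximated in $L^2(0,1)$ by continuous functions with compact support, and the first marginals of $\Lambda_n$ and $\Lambda$ agree on $(0,1)$. The supremum of the limit over $h$ is $\|Tf\|^2$. Hence
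\begin{equation}\label{usc}
\limsup V_n(f)\le V(f).
\end{equation}
Given $W\in\W$, move its mass upward to the nearest grid points. This gives measures in $\W_L$ that converge weakly to $W$. As $V_n^{1/2}$ is a seminorm bounded by $\|\cdot\|$, we conclude that $\limsup\sigma_n^2\le V(\psi_W)$. For $\alpha<1$ take $W=W^*$ and apply Proposition \ref{p2}(i). For $\alpha=1$ take the $W^*$ belonging to some $\alpha'<1$. Since $V$ decreases in $\alpha$, this gives the bound with $\kappa$ evaluated at $\alpha'$. Let $\alpha'\uparrow1$. \eop

\pf{Proposition \ref{p3}}
Let $t_0=1/(d+1)$. The set where some coordinate is at most $t_0$ has $\Lambda$-measure at most 1. Draw a point from $\Lambda$ restricted to this set, with the remaining probability placed at $(\infty,\ldots,\infty)$. Replace each coordinate exceeding $t_0$ by an independent uniform variable on $(t_0,1)$. The result has uniform marginals, and taking it as the vector of $1-F_j$ gives (\ref{Lam}) with limit $\Lambda$.

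Put $M_n=t_0n/k$ and let $f\in L^2(0,1)$. On $\{\min_jv_j\le M_n\}$, $T_nf$ is the conditional expectation of $f$ under $\Lambda$ given the $v_j1_{\{v_j\le M_n\}}$. Elsewhere it is a constant of order $k/n$. Apart from that constant, $T_nf$ is thus the projection of $f$ on a subspace of $L^2(\Lambda)$. These subspaces increase with $M_n$, and their union is dense in the square integrable functions of $v$. So the projections converge to $Tf$. Taking conditional expectations given $u<1$ yields (\ref{S}).

For the second claim, $K_n$ and $K$ are contractions, so it suffices to treat $|f|\le1$. By Scheff\'e's lemma, $\Lambda_n\to\Lambda$ in total variation on $\{u\le1\}$ and on each $\{v_j\le x\}$. Writing $T_nf$ and $Tf$ as ratios of integrated densities, we get $\int_{\{\min v_j\le x\}}|T_nf-Tf|\,d\Lambda\to0$. Consequently
\[
\limsup\int_0^1|K_nf-Kf|\le2\Lambda(u\le1,\ \min_jv_j>x),
\]
which tends to $0$ as $x\to\infty$. The functions are bounded, so they also converge in $L^2(0,1)$. \eop

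\pf{Corollary \ref{c1}}
We have $\sum_cS_c(f)^2/(p_c+\eta)\le\|T_nf\|^2=\ip f{K_nf}$. So (\ref{S}) and (\ref{usc}) give $V_n(f)\to V(f)$, and by equicontinuity this is uniform on $\{\psi_W:W\in\W\}$. By Proposition \ref{p2}(iii) and Step 3, $\sigma_n^2\to\kappa\sigma^2$ and
$(1-\alpha)\|\psi_{\hat W}-\psi_{W^*}\|^2\le V(\psi_{\hat W})-\kappa\sigma^2\to0$
in probability. The continuous map $W\mapsto\psi_W$ is injective, because
$\int u^t\psi_W(u)du=\int s^tW(ds)\int u^t\psi(u)du$
and the last integral is analytic in $t>0$ and not identically zero. Since $\W$ is compact, $\hat W\to W^*$ weakly in probability. \eop

\pf{Theorem \ref{t3}}
Write $\gamma=\gamma(P_0)$. In Steps 1--3, $u$ and $v$ are defined through the marginals of $P_0$.

\smallskip\emph{Step 1: a least favorable family.}
Truncate $\psi_{W^*}$ at $\pm k^{1/4}$ and center it on $(0,1)$. This gives $f_n\to\psi_{W^*}$ in $L^2(0,1)$. Put $h_n=f_n(u)-\alpha T_nf_n(v)$, so that $|h_n|\le4k^{1/4}$ and $Eh_n=0$. For fixed $\theta\in\mathbb R$ and large $n$, define
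\[
d\tilde P_{n,\theta}=(1+\theta k^{-1/2}h_n)\,dP_0 .
\]
Relative to the marginals of $P_0$, the density of $Y$ is $1+\theta k^{-1/2}(1-\alpha)T_nf_n$. The density of $X$ is $1+\theta k^{-1/2}\varphi_n$, with $\varphi_n=f_n-\alpha K_nf_n$. By (\ref{S}), the information in the two samples is
\[
\|f_n\|^2-(2\alpha-\alpha^2)\|T_nf_n\|^2+\frac mn(1-\alpha)^2\|T_nf_n\|^2\to V(\psi_{W^*})=\kappa\sigma^2 .
\]
Since $k^{-1/2}\sup|h_n|\to0$, a Taylor expansion and Lindeberg's theorem show that under $P_0$ the log-likelihood ratio of the two samples is
\begin{equation}\label{LAN}
\theta\Gamma_n-\tfrac12\theta^2\kappa\sigma^2+o_p(1),\qquad\Gamma_n\xrightarrow dN(0,\kappa\sigma^2).
\end{equation}

\smallskip\emph{Step 2: making the tail exact.}
Consider the half-line of values of $X$ with $u\le2$, including those beyond a finite right endpoint. Standardize $X$ by the scale (and in case (b) the location) of $P_0$ at level $n/k$. On this half-line, $n/k$ times the Pareto or generalized Pareto tails form a parametric family of measures that does not depend on $n$. Their densities are generalized extreme value densities divided by the corresponding distribution functions, which are smooth in the parameters and bounded away from zero there. The generalized extreme value family is differentiable in quadratic mean for $\gamma>-1/2$ \citep[Proposition 3.2]{BS}, and hence so is this family.

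Its scores, as functions of $u$, form the space $\cS$, and a path with score $\varphi$ changes the index at rate $\dot\gamma=\ip\psi\varphi$. In case (a) this holds because $\varphi$ is $\dot\gamma(-\log u-1)/\gamma$ plus a constant. In case (b), differentiating the quantile function gives
\[
t^{-\gamma-1}\int_0^t\varphi=c_3+c_4z_\gamma(t)+\dot\gamma\,\partial_\gamma z_\gamma(t),
\]
with arbitrary constants $c_3,c_4$. Multiply by $t^{\gamma+1}$ and integrate against $\nu$. Then use $\int J_\gamma z_\gamma=0$ and $\int J_\gamma\partial_\gamma z_\gamma=1$, both of which follow from (\ref{J}).

Take the linear path in the parameters with score $\varphi^*$ from (\ref{phi}), and let $x_n=1+2k^{-1/3}$. Define a distribution $F_{n,\theta}$ for $X$ as follows. On $\{u\le x_n\}$ it is $k/n$ times the member of the path at $\theta/\sqrt k$. Elsewhere it is proportional to the first marginal of $\tilde P_{n,\theta}$. Let $P_{n,\theta}$ have first marginal $F_{n,\theta}$ and the same conditional law of $Y$ given $X$ as $\tilde P_{n,\theta}$, this law being arbitrary beyond the endpoint. The exact part of $F_{n,\theta}$ has mass $(kx_n+O(\sqrt k))/n\ge(k+k^{2/3})/n$. Therefore $P_{n,\theta}\in\cP_n$, and by (\ref{phi})
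\begin{equation}\label{shift}
\sqrt k\,(\gamma(P_{n,\theta})-\gamma)=\theta\kappa\sigma^2 .
\end{equation}

\smallskip\emph{Step 3: the lower bound.}
By (\ref{S}) and (\ref{phi}), $\varphi_n\to\varphi^*$ in $L^2(0,1)$. Also $\int_1^{x_n}\varphi_n^2\to0$. To see this, approximate $\psi_{W^*}$ by a bounded function and use that $K_n$ is a contraction of both $L^2$ and $L^\infty$. Differentiability in quadratic mean now shows that $\{u\le x_n\}$ contributes $(k/n)\,o(1/k)$ to the squared Hellinger distance between the first marginals of $P_{n,\theta}$ and $\tilde P_{n,\theta}$. On the complement these marginals are proportional, with masses that tend to 1 and differ by $O(\sqrt k/n)$. That contributes $O(k/n^2)$. So $H^2(P_{n,\theta},\tilde P_{n,\theta})=o(1/n)$.

Since $m=O(n)$, the laws of the two samples under $P_{n,\theta}$ and under $\tilde P_{n,\theta}$ have total variation distance $o(1)$. Thus (\ref{LAN}) also holds for $P_{n,\theta}$. For any finite set of $\theta$, the $P_{n,\theta}$ eventually lie in $\cP_n(M)$ for some $M$. We apply the local asymptotic minimax theorem \citep[Theorem 3.11.5]{VW}. It states that for locally asymptotically normal experiments with information $\mathcal I$ and parameter derivative $\dot\gamma$, the supremum over finite sets of $\theta$ of the lower limit of the maximal risk is at least $E\ell(\dot\gamma\,\mathcal I^{-1/2}Z)$. By (\ref{LAN}) and (\ref{shift}), $\mathcal I=\dot\gamma=\kappa\sigma^2$, which gives the inequality.

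\smallskip\emph{Step 4: attainment.}
Take any $P_n\in\cP_n(M)$ and put $\gamma_n=\gamma(P_n)\to\gamma$. The proof of Theorem \ref{t2} uses the distribution only through Condition H and the vague convergence $\Lambda_n\to\Lambda$. We check both under $P_n$.

If $P_0(E)=O(k/n)$, then $|P_n(E)-P_0(E)|=O(\sqrt k/n)$ by the Hellinger bound. Applied to marginal and joint tail sets, this gives $\Lambda_n\to\Lambda$ under $P_n$.

With probability tending to one, $u_{(k+1)}\le1+k^{-1/3}$. The standardized $Q_n(x)$ then equals $u_{([kx]+1)}^{-\gamma_n}$ in case (a) and $z_{\gamma_n}(u_{([kx]+1)})$ in case (b). In case (a), (\ref{qa}) with $\lambda=0$ and index $\gamma_n$ is a rescaling of the same statement for index 1. In case (b), (\ref{qb}) with $\lambda=0$ and index $\gamma_n$ follows on $[1/k,1]$ from that statement and the mean value theorem, since $u_{([kx]+1)}/x$ and its inverse are uniformly $O_p(1)$ there. On $(0,1/k)$ all terms are negligible, because $\gamma_n+1/2$ stays away from $0$. The proof of Proposition \ref{p1} then gives Condition H with centering $\gamma_n$ and $b=0$. Replacing $\gamma_n$ by $\gamma$ in $\nu$ is harmless, as $\gamma_n-\gamma=O(k^{-1/2})$.

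Hence, under $P_n$, $\sqrt k(\hat\gamma^*-\gamma_n)$ is $AN(0,\sigma_n^2)$ with $\limsup\sigma_n^2\le\kappa\sigma^2$. The upper limit of its risk is therefore at most $E\ell(\sqrt\kappa\,\sigma Z)$. As the sequence $P_n$ was arbitrary, the proof is complete. \eop

\end{document}
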